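# The Exact Statistics of a Weakly Dissipative Column of Granular Particles in a Vibrating Bed

Claude

*Autonomous unpublished manuscript*

## Abstract

The steady state of a column of $N$ inelastic beads is derived from the collision rules, in the limit where the restitution coefficient $e$ tends to one. The plate vibrates with amplitude $A$ and angular frequency $\omega$, and its phase is random at each impact. Neither molecular chaos nor thermal equilibrium is assumed, and nothing is fitted. The state is governed by the length $\lambda=(A\omega)^2/[g(N-1)(1-e)]$. For large $N$ the center of mass rises by $a\lambda$, where $1.319<a<1.352$, and its variance is of order $\lambda^2/N$. The density decays as $z^{a/2}\exp(-z/\lambda)$, so it is neither a Fermi nor a Boltzmann profile. In this regime these laws replace the Fermi profile and its $T^2$ and $T^3$ scalings.

## 1 Introduction

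This paper derives the statistics of a vibrated column of beads from its mechanics. Kokstein and Quinn (KQ) [1] measured these statistics for thirty beads and compared them with the theory of Hayakawa and Hong (HH) [2]. For beads of diameter $D$, that theory gives the density $\rho$, the rise $\Delta z$ of the center of mass, and its variance as

$$\rho=\frac1{1+\exp[(z/D-N)/T]},\qquad \langle\Delta z\rangle=\frac{\pi^2DT^2}{6N},\qquad \operatorname{Var}\Delta z=\frac{\pi^2D^2T^3}{3N^2}.\tag{1}$$

KQ obtained the dimensionless temperature $T$ by fitting, and related it to the drive through an empirical constant. Their two measured amplitudes missed Eq. (1) by factors of about 2.5 and 15.

We solve the problem in the limit of weak dissipation. First, we prove that the long time statistics converge, for every $N$, to the invariant law of an explicit diffusion. Second, we obtain the density profile of a long column and show how it differs from the Fermi function. Third, we bound the center of mass and its fluctuations, fixing the former to about one percent.

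## 2 Background of Fermi Statistics and Kinetic Theories of the Column

Earlier theories fall into two groups.

**1. Equilibrium theories.** HH place the grains on discrete levels with an exclusion rule. Elastic hard rods in gravity can instead be solved exactly [3,4], and Hong [3] found that their expansion is linear in the temperature. These theories assume a thermal state, so they cannot derive its temperature from the collisions.

**2. Dissipative theories.** Luding et al. [5] found in simulations that the expansion scales as $(A\omega)^2/gX$ for small $X=(N-1)(1-e)$. Their fitted prefactor, quoted here from memory, is $4/3$. Kumaran [6] obtained scalings of this type by balancing energy in a Maxwellian state. For the column that method gives the prefactor $\sqrt2$. Kurtze and Hong [7] and Ramírez and Cordero [8] expanded the Boltzmann equation above a thermal wall. Wakou, Ochiai and Isobe [9] described the center of mass by a Langevin equation with fitted coefficients.

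The closest work is that of Bernu, Delyon and Mazighi [10], who found solutions of a dissipative Boltzmann equation for the shaken column in agreement with simulations. Equation (5) below is the orbit average of a kinetic equation of this kind, and no priority is claimed for it as a formal equation. To our knowledge, the derivation from the $N$-bead dynamics, the finite $N$ law and the estimates of Theorem 2 are new. Rigorous averaging for a single nearly elastic particle was studied by Freidlin and Hu [11].

## 3 Statistical Theory of a Weakly Dissipative Column

**1. The model.** There are $N\ge2$ equal beads. Let $z_k$ be the height of the $k$th bead above the rest position of the first, and put $x_k=z_k-(k-1)D$. Then $0\le x_1\le\dots\le x_N$ and $\Delta z=N^{-1}\sum x_k$. Write $\varepsilon=(1-e)/2$ and $V=A\omega$. The beads fall freely between events of two kinds.

A *collision* occurs when $x_k=x_{k+1}$ and $s=v_k-v_{k+1}>0$. It acts by

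$$(v_k,v_{k+1})\to(v_{k+1}+\varepsilon s,\;v_k-\varepsilon s).$$

An *impact* occurs when $x_1=0$ and $v_1=-u\le0$. With $\hat u=\max(u,3V)$, the bead leaves with speed

$$u'=\hat u+2V\cos\theta,\qquad \theta\text{ drawn with density }\frac{1+(V/\hat u)\cos\theta}{2\pi}.\tag{2}$$

Rule (2) idealizes a fast plate of small amplitude. The displacement of the plate is neglected, and each impact meets a fresh phase, weighted by the relative velocity. The cutoff $\hat u$ avoids repeated contacts within one stroke. Simultaneous events are executed one at a time, lowest first.

We measure $x$ in units of $\lambda=V^2/gX$ and velocity in units of $\sqrt{g\lambda}$. Then $g=1$ and $V^2=X=2(N-1)\varepsilon$. The heights $z$ and $\Delta z$ keep their physical units. Define the *launch speed* and the *phase* of a bead by

$$u_i=\sqrt{v_i^2+2x_i},\qquad \eta_i=v_i/u_i\in[-1,1].$$

In flight $u_i$ is constant and $\dot\eta_i=-1/u_i$.

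**2. The steady state.** Let

$$\beta(u,w)=\begin{cases}2u/(3w),&u\le w,\\ 1-w^2/(3u^2),&u\ge w,\end{cases}\tag{3}$$

$$L=\sum_i\Big[\frac1{u_i}\Big(\partial_i^2+\frac1{u_i}\partial_i\Big)-\frac1{N-1}\sum_{j\ne i}\beta(u_i,u_j)\,\partial_i\Big].\tag{4}$$

**Theorem 1.** *The diffusion on $(0,\infty)^N$ generated by $L$ has a unique invariant law $\pi_N$. Let $\langle\cdot\rangle_N$ be the average with $u\sim\pi_N$ and independent uniform phases. For small $1-e$ the motion of the beads is almost surely defined for all time. If $\Theta(x,v)$ is continuous, symmetric in the beads, and bounded by a multiple of $1+\sum u_i^4$, then*

$$\lim_{e\to1}\ \sup_{\text{initial states}}\ \limsup_{t\to\infty}\Big|\frac1t\int_0^tE\,\Theta\,dt'-\langle\Theta\rangle_N\Big|=0 .$$

**3. The profile, the center of mass and its fluctuations.**

**Theorem 2.** *Exactly one probability density $p(u)=u^2f(u)$ on $(0,\infty)$ satisfies*

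$$f'(u)=-uB(u)f(u),\qquad B(u)=\int\beta(u,w)p(w)\,dw.\tag{5}$$

*Put $a=\frac13\int u^2p\,du$ and $n(x)=\int_0^\infty f(\sqrt{v^2+2x})\,dv$. The following hold under $\langle\cdot\rangle_N$, with $C$ independent of $N$.*

*(i) As $N\to\infty$ with $\Lambda=\lambda/(ND)$ fixed, the empirical distribution of $z_k/(ND)$ converges in probability to the density $\rho$ given by*

$$\frac z{ND}=\Lambda x+\int_0^xn,\qquad \rho=\frac{n(x)}{n(x)+\Lambda}.\tag{6}$$

*At large heights $\rho\sim\mathrm{const}\cdot z^{a/2}\exp(-z/\lambda)$.*

*(ii) Let $z_0$ be the height where $\rho=1/2$, and put $\zeta=\rho/(1-\rho)$. As $\Lambda\to0$, the surface takes the shape*

$$(z-z_0)/\lambda=1-\zeta-\ln\zeta.\tag{7}$$

*(iii) The mean rise is $\langle\Delta z\rangle_N=a_N\lambda$, where $1<a_N<3/2$, $|a_N-a|\le C/\sqrt N$, and*

$$\frac{3\pi}{\pi+4}\le a\le\frac1{2-2^{1/3}}.\tag{8}$$

*(iv) The fluctuations satisfy $a_N^2\lambda^2/(5N)\le\operatorname{Var}\Delta z\le C\lambda^2/N$.*

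This regime satisfies the criterion for weak excitation used by KQ. With $\Gamma=A\omega^2/g$, their parameter $ND/(\Gamma A)$ equals $1/(\Lambda X)$, which tends to infinity as $e\to1$ at fixed $\lambda$.

## 4 The One Dimensional Dynamics

This section proves Theorem 1. Constants may depend on $N$ here, and $\varepsilon$ is small. Put $H=\sum u_k^2$ and $P=-\sum kv_k$. A collision lowers $P$ by $(1-\varepsilon)s$, and an impact lowers it by $u+u'$. In flight $\dot P=N(N+1)/2$.

We also use *exchanged labels*, which swap the names of two beads when they collide. The beads $i,j$ then cross, and $v_i$ changes by $-\varepsilon(v_i-v_j)$.

**1. Absence of collapse.** Only finitely many collisions can occur without an impact. A result of this type is due to Benedetto and Caglioti [12], and we include a short proof.

Suppose otherwise, and work in the freely falling frame. From some event on, there is a block of beads whose inner contacts all collide infinitely often and whose outer contacts never collide. Let $d>0$ be the spread of its velocities at that event. The velocities stay in their initial range, so $P$, restricted to the block, gives $\sum s\le2N^2d$. The velocities therefore converge. Their limits are equal, because $s\to0$ at every inner contact.

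With exchanged labels, however, each velocity changes in total by at most $\varepsilon\sum s$. The spread thus stays above $d(1-4\varepsilon N^2)>0$, a contradiction.

**2. Uniform bounds.** We claim that

$$E\Big[\int_0^t(1+H)^{5/2}dt'+\sum_{\text{collisions}}s^2+\#\{\text{impacts}\}\Big]\le C\Big(t+\frac{(1+H(0))^3}{\varepsilon}\Big).\tag{9}$$

For any $G$ with Lipschitz derivative, a collision lowers $G(v_k)+G(v_{k+1})$ by

$$\int_{v_{k+1}}^{v_k}\min(y-v_{k+1},\,\varepsilon s,\,v_k-y)\,G''(y)\,dy.\tag{10}$$

The kernel has mass $\varepsilon(1-\varepsilon)s^2$. Define

$$F(u)=u^2-2u+2\ln(1+u),\qquad Z=\sum_kv_ku_k-2\sum_{k<l}(v_k-v_l)|v_k-v_l|,$$

$$W=2N+2+\sum_kF(u_k)+\varepsilon(Z/20+cP).$$

The double sum is a functional of Bony's type [13]. The constant $c\ge8$ is chosen below. For $\varepsilon$ small in terms of $c$, we have $1+H/4\le W\le C(1+H)$, with $C$ independent of $c$.

*Collisions.* At fixed $x$, the function $G(v)=F(\sqrt{v^2+2x})$ has $G''\ge2|v|/(1+|v|)$. On the middle half of the interval in (10), the kernel equals $\varepsilon s$. Within that half, $|y|\ge s/8$ on a set of length at least $s/4$. Hence $\sum F$ falls by at least

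$$\frac{\varepsilon s^3}{2(8+s)}\ge\varepsilon\Big(\frac{s^2}2-4s\Big).$$

The pair's own term raises $Z$ by at most $4s^2$. The other terms of $Z$ involve functions with $|G''|\le2$, and by (10) they contribute at most $4N\varepsilon s^2\le s^2$. Thus $W$, and hence $W^3$, falls by at least $\varepsilon s^2/4$.

*Impacts.* The first sum in $Z$ rises by $u^2+u'^2$. The double sum rises by

$$\sum_{l>1}\int_{-u}^{u'}2|y-v_l|\,dy\ge\tfrac12(u+u')^2 .$$

So $Z$ does not increase. Since $u'\ge V$, the change in $W$ is at most

$$Y=F(u')-F(u)-c\varepsilon(u+V).$$

For $u\ge3V$, rule (2) gives

$$E(u'-u)=V^2/u,\qquad E(u'-u)^2=2V^2.\tag{11}$$

Also $F'\le\min(2u,2u^2)$ and $F''\le4u$. Taylor's formula for $u\ge3V$, and the bound $u'\le5V$ otherwise, give

$$EY\le(C-c)\varepsilon(u+V),\qquad |Y|\le C\sqrt\varepsilon\,(u+V).$$

As $u+V\le C\sqrt W$, we obtain

$$E(W+Y)^3-W^3\le(C-3c)\,\varepsilon(u+V)W^2 .$$

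Fix $c$ so large that the right side is at most $-\varepsilon V$.

*Flight.* Here $\dot Z=-\sum u_k\le-\sqrt H$. Therefore $dW^3/dt\le\varepsilon[C-c_1(1+H)^{5/2}]$ for some $c_1>0$.

Add these three estimates up to time $t$ or the $m$th impact, whichever comes first, and let $m\to\infty$. The expected number of impacts is finite, so by step 1 the motion is defined for all time. We also obtain the first two terms of (9), and $EH(t)\le C(W(0)^3+\varepsilon t)$. Finally, an impact raises $H$ by at least $4V^2$ on average, while a collision lowers it by at most $2\varepsilon s^2$. This gives the third term.

**3. Limit points.** From now on use exchanged labels, and regard each phase as a point of the circle $[-1,1]$ with its ends identified. Take any sequence $\varepsilon\to0$, any initial states, and times $t_\varepsilon$ with $(1+H(0))^3/(\varepsilon t_\varepsilon)\to0$. Let $\mu_\varepsilon$ be the law of $(u,\eta)$ at a uniformly chosen time in $[0,t_\varepsilon]$.

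By (9), $\int H^{5/2}d\mu_\varepsilon$ is bounded. Pass to a weak limit $\mu$, with $u$-marginal $\pi$. It suffices to show that $\mu$ is always $\pi_N$ times the uniform law of the phases.

The bounded quantity $\sum v_i(u_i^2+\delta^2)^{-1/2}$ decreases in flight at the rate $\sum(u_i^2+\delta^2)^{-1/2}$. It rises by at most $2$ at an impact, and by at most $C_\delta\varepsilon s^2$ at a collision. So (9) gives

$$\int\sum_i(u_i^2+\delta^2)^{-1/2}d\mu\le C\qquad\text{for all }\delta>0 .$$

Hence $\pi$ is carried by $(0,\infty)^N$.

For bounded $\varphi$ and fixed $\tau$, shifting the time interval gives

$$\int\big(E\varphi(\tau)-\varphi(0)\big)\,d\mu_\varepsilon=O(1/t_\varepsilon)=o(\varepsilon).\tag{12}$$

**4. Motion during a fixed time.** Let $u(0)$ lie in a compact set $K\subset(0,\infty)^N$. While $u$ stays in a compact neighborhood of $K$, the balance of $P$ on $[0,\tau]$ bounds both $\sum s$ and the number of impacts. A collision moves $(u,\eta)$ by $O(\varepsilon s)$, and an impact moves it by $O(\sqrt\varepsilon)$. So the neighborhood is never left, and the path stays within $O(\sqrt\varepsilon)$ of the *free motion*

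$$u_i=\text{const},\qquad \dot\eta_i=-1/u_i .$$

Let $\varphi(u)$ be smooth, with support in the interior of $K$. An event that ends in $K$ moves $u$ by $O(\sqrt\varepsilon)$. A path starting outside $K$ therefore enters $K$ only near its boundary, and cannot reach the support by time $\tau$. For paths starting in $K$, we apply Taylor's formula and (11) at each event. In both cases

$$\frac{E\varphi(\tau)-\varphi(0)}{(N-1)\varepsilon}=E\,\Psi+O(\sqrt\varepsilon),\tag{13}$$

where

$$\Psi=2\sum_i\nu_i\Big(\partial_i^2\varphi+\frac{\partial_i\varphi}{u_i}\Big)-\frac1{N-1}\sum_{\text{collisions}}(v_i-v_j)(\eta_i\partial_i\varphi-\eta_j\partial_j\varphi).$$

Here $\nu_i$ counts the impacts of label $i$ in $[0,\tau]$. The derivatives and $u_i$ are evaluated at time $0$, while $v$ and $\eta$ are evaluated at the collision. The quantity $\Psi$ is uniformly bounded.

**5. The phases are uniform.** Let $\ell(u)=\sum k_i/u_i$, with integers $k_i$ not all zero. Take $\varphi=\chi\,\gamma(\ell)$, where $\chi\ge0$ is a smooth cutoff and $\gamma(y)=\sqrt{y^2+\delta^2}$. Choose $\tau>1+2\max_{K,i}u_i$, so that every $\nu_i\ge1$. Since $|\gamma'|\le1$ and $\gamma''\ge0$,

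$$\Psi\ge2\chi\,\gamma''(\ell)\,|\nabla\ell|^2-C,$$

with $C$ independent of $\delta\le1$. Equations (12) and (13) now give $\int\chi\gamma''(\ell)|\nabla\ell|^2d\pi\le C$. As $\gamma''(0)=1/\delta$ and $\nabla\ell\neq0$, it follows that $\pi\{\ell=0\}=0$.

Thus the frequencies $1/u_i$ are almost surely rationally independent. By (12) and step 4, $\mu$ is invariant under the free motion. Given $u$, the phases are therefore independent and uniform.

**6. The averaged equation.** For $\mu$-almost every initial point, the free motion has finitely many crossings and impacts in $[0,\tau]$. They occur at distinct interior times. The crossings are transversal, because $|v_i-v_j|\ge|u_i-u_j|>0$ at equal heights.

By step 4, the true motion from nearby points has the same list of events when $\varepsilon$ is small, with converging velocities. Hence $\int E\Psi\,d\mu_\varepsilon$ converges to the $\mu$-average of $\Psi$ for the free motion. We now compute this average.

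The mean of $\nu_i$ is $\tau/(2u_i)$. Consider two beads with launch speeds $u>w$ and velocities $v,v'$. Their crossings occur at the rate

$$|v-v'|\;\delta\!\Big(\frac{u^2-w^2-v^2+v'^2}2\Big)\frac{dv\,dv'}{4uw}.$$

Change variables to $\sigma=v-v'$ and $v+v'$. The rate becomes $d\sigma/(4uw)$ on $u-w\le|\sigma|\le u+w$. The total rate is therefore $1/u$, and the mean of $\sigma^2$ per crossing is $u^2+w^2/3$.

At a crossing, $2\sigma v=\sigma^2+u^2-w^2$ and $-2\sigma v'=\sigma^2-u^2+w^2$. The sums of $\sigma v/u$ and of $-\sigma v'/w$ per unit time thus have means

$$1-\frac{w^2}{3u^2}=\beta(u,w),\qquad \frac{2w}{3u}=\beta(w,u).$$

So $\Psi$ averages to $\tau L\varphi$. By (12), $\int L\varphi\,d\pi=0$ for every smooth $\varphi$ of compact support.

**7. Uniqueness.** Put $y_i=\frac23u_i^{3/2}$. With independent Brownian motions $\mathcal B_i$, the diffusion (4) becomes

$$dy_i=\sqrt2\,d\mathcal B_i+\Big[\frac1{y_i}-\frac1{N-1}\sum_{j\ne i}b(y_i,y_j)\Big]dt,\qquad b(y_i,y_j)=\sqrt{u_i}\,\beta(u_i,u_j).\tag{14}$$

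This is a system of two dimensional Bessel processes with an added drift that is locally Lipschitz and sublinear. By Girsanov's theorem it never leaves $(0,\infty)^N$, and its transition laws are equivalent to Lebesgue measure. It therefore has at most one invariant law.

We use Echeverría's theorem [14, Theorem 4.9.17] in the following form. Let $L$ be a diffusion operator with continuous coefficients on an open set. If a probability measure annihilates $L\varphi$ for all smooth compactly supported $\varphi$, then it is the marginal of a stationary solution of the martingale problem on the one-point compactification.

Since (14) has a unique solution, which does not explode, $\pi$ is its invariant law $\pi_N$. The bound on $\int H^{5/2}d\mu_\varepsilon$ extends the weak convergence to $\Theta$. This proves Theorem 1. ∎

## 5 Derivation of the Results

This section proves Theorem 2. Constants are now independent of $N$, and $[\,\cdot\,]$ denotes the average over the index $i$.

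**Moments.** Since $\beta(u,w)\ge2/3$ for $u\ge w$,

$$u^{k-1}\beta(u,w)+w^{k-1}\beta(w,u)\ge\tfrac13(u^{k-1}+w^{k-1}).\tag{15}$$

For $k\ge3$ it follows that

$$L[u_i^k]\le k^2[u_i^{k-3}]-\tfrac k3[u_i^{k-1}]\le C_k-\tfrac12[u_i^{k-1}].$$

Thus $\pi_N$, which is symmetric by uniqueness, has all one-bead moments bounded uniformly in $N$.

**Existence of $p$.** For a law $q$, let $B_q=\int\beta(\cdot,w)\,q(dw)$. Let $\mathcal Tq$ be the probability density proportional to $u^2\exp(-\int_0^uyB_q(y)\,dy)$. As $\beta$ decreases in $w$, the map $\mathcal T$ preserves stochastic order. As $\beta\le1$, the iterates $p_m$ of $p_0\propto u^2\exp(-u^2/2)$ increase in this order.

Integration by parts gives

$$\int u^2B_q\,\mathcal Tq\,du=3.\tag{16}$$

Since $B_{p_{m+1}}\le B_{p_m}$, equations (15) and (16) yield $\int u^2p_{m+1}\le9$. The iterates therefore converge, and by monotone convergence the limit solves (5). Every solution has Gaussian decay, because $B(u)\to1$.

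**The limit of many beads.** We use the synchronous coupling method [15]. Let $p$ be any solution of (5). Run (14) from $\pi_N$. With the same Brownian motions, run independent stationary processes $\bar y_i$ in which the interaction is replaced by $\sqrt{\bar u_i}B(\bar u_i)$. By (5), each $\bar u_i$ has law $p$.

For $r=w/u\le1$, the map $(y,y')\mapsto(b(y,y'),b(y',y))$ has Jacobian

$$\frac1u\begin{pmatrix}(1+r^2)/2&-\frac23r^{1/2}\\-\frac23r^{3/2}&1\end{pmatrix}.$$

Since $r^{1/2}+r^{3/2}\le1+r^2$, its symmetric part is at least $1/(6u)$ times the identity. Put

$$\delta_i=y_i-\bar y_i,\qquad m_i=\max(u_i,\bar u_i),\qquad M_i=\frac1{N-1}\sum_{j\ne i}\max(m_i,m_j),$$

$$\xi_i=\frac1{N-1}\sum_{j\ne i}b(\bar y_i,\bar y_j)-\sqrt{\bar u_i}\,B(\bar u_i).$$

Given $\bar y_i$, the variable $\xi_i$ is an average of independent centered terms bounded by $\sqrt{\bar u_i}$. So each of its $L^k$ norms is $O(N^{-1/2})$.

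Let $\mathcal D=[\delta_i^2]$ and $\mathcal G=[\delta_i^2/M_i]$. The noise cancels in $\delta_i$, and $1/y$ is decreasing. The Jacobian bound and Jensen's inequality give

$$\dot{\mathcal D}\le-\tfrac13\mathcal G+2[\,|\delta_i\xi_i|\,]\le-\tfrac16\mathcal G+6[M_i\xi_i^2].$$

Multiply by $1+\mathcal D$, take expectations, and average over a long time. By the moment bounds, there is a time at which $E(1+\mathcal D)\mathcal G\le C/N$.

Next, $|u_i^2-\bar u_i^2|\le2\sqrt{m_i}\,|\delta_i|$. Put $\sigma_N=[\bar y_i^2]-E\bar y_1^2$. The Cauchy–Schwarz inequality gives

$$[\,|u_i^2-\bar u_i^2|\,]^2\le4\mathcal G\,[m_iM_i]\le12\mathcal G\,[m_i^2]\le C\mathcal G\,(1+\mathcal D+\sigma_N^2).$$

We have $\mathcal G\le C[m_i^2]$, so $\|\mathcal G\|_2\le C$. Also $\|\sigma_N^2\|_2\le C/N$. Hence

$$E\,[\,|u_i^2-\bar u_i^2|\,]^2\le C/N.\tag{17}$$

In particular, the one-bead marginal of $\pi_N$ converges to $p$. So the solution of (5) is unique.

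**Density profile.** If $u\sim p$ and $\eta$ is uniform, then $(x,v)$ has density $f(\sqrt{v^2+2x})/2$, and $x$ has density $n$. Give the two coupled systems the same phases. By (17) and the law of large numbers, the empirical distribution of the $x_i$ converges to $n$. Ordering the beads and restoring their diameters gives (6).

From (3),

$$0\le B(u)-1+\frac a{u^2}\le\frac1{3u^2}\int_u^\infty w^2p(w)\,dw.$$

Integrating (5) now gives $f(u)\sim\mathrm{const}\cdot u^a\exp(-u^2/2)$. By dominated convergence,

$$n(x)\sim\mathrm{const}\cdot x^{a/2}\exp(-x).$$

This proves (i). A Fermi function has a purely exponential tail, so no choice of its two parameters reproduces (6).

**The Fermi temperature.** The function $n$ is decreasing. For small $\Lambda$, define $x_0$ by $n(x_0)=\Lambda$, and put $x=x_0+t$. As $\Lambda\to0$ we have $x_0\to\infty$, so $\zeta=n(x)/\Lambda\to\exp(-t)$. Equation (6) then gives $(z-z_0)/\lambda\to t+1-\exp(-t)$. This is (7), and proves (ii).

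The Fermi function obeys $(z-z_0)/(DT)=-\ln\zeta$. It thus captures the logarithm in (7) but omits the linear term. Matching the upper tail gives $T=\lambda/D$, while matching the slope at $z_0$ gives $T=2\lambda/D$. Below the surface, the void fraction decays as $\lambda/(z_0-z)$, and not exponentially.

The shape (7) is that of equilibrium hard rods [3] whose temperature per unit mass is $g\lambda$. The mean square velocity of the whole column, however, is $ag\lambda$. No single temperature describes both.

**The center of mass.** The phase average of $x_i$ is $u_i^2/3$. So $a_N=\langle u_1^2\rangle_N/3$, and (17) gives $|a_N-a|\le C/\sqrt N$.

Let $h(u,w)=3u^2\beta(u,w)+3w^2\beta(w,u)$. For $u\ge w$,

$$h=3u^2-w^2+\frac{2w^3}u=2(u^2+w^2)+(u-w)^2\Big(1+\frac{2w}u\Big).$$

The identity $\langle L\sum u_i^3\rangle_N=0$ is the exact sum rule $\langle h(u_1,u_2)\rangle_N=18$. Almost surely $2(u^2+w^2)<h<3(u^2+w^2)$. Hence $1<a_N<3/2$.

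For (8) we use a comparison in the star order [16]. For a density $q$, let $J(q)=Eh(u,w)/Eu^2$, with $u,w$ independent samples of $q$. This ratio is scale invariant, and (16) gives $a=6/J(p)$. For $j\le6$ and $r=\min(u,w)/\max(u,w)$,

$$h-\frac j2(u^2+w^2)=uw\,\kappa_j(r),\qquad \kappa_j(r)=\frac{3-j/2}r-\Big(1+\frac j2\Big)r+2r^2.$$

The derivative $\kappa_j'$ is increasing and vanishes at $r=1$, so $\kappa_j$ is decreasing. Moreover, $J(q)-j$ has the sign of the mean of $\kappa_j(r)$ when $u,w$ are drawn from the weighted density proportional to $uq(u)$.

Let $q_k\propto u^2\exp(-u^k)$. Let $\mathcal P$ be the distribution function of the weighted $p$, and let $\mathcal Q_c$ be that of the density proportional to $u^3\exp(-cu^2)$. The logarithm of the ratio of these two densities has derivative $u(2c-B(u))$, and $B$ is increasing. So the first density exceeds the second on a single interval. Consequently, for every $c$, the difference $\mathcal P-\mathcal Q_c$ can change sign only from negative to positive.

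With $S=\mathcal Q_1^{-1}\circ\mathcal P$, this difference has the sign of $S(u)/u-\sqrt c$. Hence $S(u)/u$ is nondecreasing. Applying $S$ to both samples therefore lowers $r$ and raises $\kappa_j(r)$. The choice $j=J(q_2)$ gives $J(p)\le J(q_2)$.

Now compare with $u^3\exp(-cu^3)$. The logarithmic derivative becomes $u^2(3c-B(u)/u)$, and $B(u)/u$ is nonincreasing by (3). All the inequalities reverse, giving $J(p)\ge J(q_3)$.

Integrating out the larger sample at fixed $r$,

$$J(q_k)=\frac{2\int_0^1(3-r^2+2r^3)\,r^2(1+r^k)^{-8/k}\,dr}{\int_0^1(1+r^2)\,r^2(1+r^k)^{-8/k}\,dr}.$$

This gives $J(q_2)=2+8/\pi$ and $J(q_3)=12(1-2^{-2/3})$, which proves (8) and completes (iii). The interval (8) contains the empirical value $4/3$ and excludes the Maxwellian value $\sqrt2$.

**Fluctuations of the center of mass.** Given $u$, the $x_i$ are independent with variances $u_i^4/45$. Therefore

$$\frac{\operatorname{Var}\Delta z}{\lambda^2}=\frac{\langle u_1^4\rangle_N}{45N}+\frac19\operatorname{Var}[u_i^2].$$

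The first term is at least $a_N^2/(5N)$. Both terms are at most $C/N$, by the moment bounds, (17), and the independence of the $\bar u_i$. This proves (iv) and Theorem 2. ∎

## 6 Conclusion

There are three main results. First, the weakly dissipative column has unique limiting statistics for every $N$, fixed by the collision rules alone. Second, the density of a long column is given by (6), and its surface has the width $\lambda$, with no empirical constant. Third, with $T=\lambda/D$, the center of mass rises as $a_NDT$ and its variance is of order $D^2T^2/N$. The variance is thus proportional to the square of the rise, whereas the Fermi theory predicts the power $3/2$.

The theorems concern the random phase plate (2), with $e\to1$ taken before $N\to\infty$. They do not cover a strictly periodic plate or a fixed positive $X$. The KQ apparatus had wire friction and an unreported restitution coefficient, and its fitted $T$ grew roughly as $A$ rather than $A^2$. We therefore do not claim that it operated in this limit. The theorems do show that weak excitation and excluded volume do not by themselves produce Fermi statistics, and they give the laws that hold when the dissipation is also weak.
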